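# Proof of the transition from phase to generalized synchronization in time-delay systems with smooth feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition from chaotic phase synchronization (CPS) to generalized synchronization (GS) in coupled time-delay systems has been identified numerically in several models. We prove that both states occur at finite coupling for every bounded Lipschitz feedback, from all initial states of the response. For the piecewise-linear and Mackey–Glass systems we give explicit couplings that guarantee GS. For an Ikeda response with gain $b$, driven by a signal with nondegenerate and nonresonant extrema, we show that the two states have separate thresholds. CPS holds once the coupling exceeds a constant times $b$, whereas the threshold of GS is of order $b^2$. We give its exact asymptotic constant when GS is required to withstand small errors in the driving signal. On a wide range of couplings below this threshold, the response is phase locked and has a positive conditional Lyapunov exponent. The hypotheses are verified for a chaotic Mackey–Glass drive.

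**A driven chaotic oscillator can keep time with its drive without being determined by it. Simulations of delay equations show such a regime, and show it giving way to a functional relation at stronger coupling. We explain this sequence for a standard smooth model. A large input sweeps the response rapidly through its nonlinearity, so the feedback averages out except when the input turns around. Each turning point produces a kick one delay later. The kicks become too small to cause phase slips long before they become too small to sustain chaos.**

## I. Introduction

CPS is the locking of the phases of chaotic oscillators [1]. GS is the stronger property that the state of the drive determines the state of the response [2]. Senthilkumar, Lakshmanan and Kurths [3,4] found numerically that coupled piecewise-linear and Mackey–Glass delay equations pass through CPS to GS as the coupling grows. For coupled Ikeda equations they found CPS, but no exact GS up to the largest coupling they explored [5].

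The available theory does not decide these cases. The geometric theory of CPS [6] treats weak forcing of phase-coherent attractors. Lyapunov–Krasovskii criteria [7] rely on the coupling to add damping, which the coupling of Refs. [3–5] does not do. The order of the two transitions is also known to depend on the system [8]. We know of no proof that they are separated in a delay equation with smooth feedback.

The main results of this paper are the following.

1. For any bounded Lipschitz feedback, strong coupling produces CPS and global GS (Theorem 1). This covers the Ikeda systems of Ref. [5]. For the two models of Ref. [4] we obtain explicit couplings.
2. For an Ikeda response, CPS needs a coupling at most of order $b$, and GS needs one of order $b^2$ (Theorem 2). The sharp constant for robust GS is computed from the extrema of the drive.
3. Between these scales we prove CPS without GS. Positive conditional exponents occur on a Cantor set of initial states without noise, and for every initial state with weak noise.

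Several ideas are borrowed. Averaging a nonlinearity with a large input is the principle of dither [9]. Replacing resonance crossings by kicks is classical [10]. Using weak noise to prove positivity of Lyapunov exponents follows Blumenthal, Xue and Young [11].

In Sec. II we define the systems and the two kinds of synchronization. Sec. III treats general bounded feedback and the models of Ref. [4]. Sec. IV proves the transition in the Ikeda system, and Sec. V summarizes the results and their limits. Appendix A contains the estimate on oscillatory integrals.

## II. CPS, GS and time-delay systems

We consider the drive and response

$$
\begin{aligned}
\dot x_1&=-a_1x_1+b_1f(x_1(t-\tau_1)),\\
\dot x_2&=-ax_2+b\,g(x_2(t-\tau))+\kappa f(x_1(t-\tau_1)),
\end{aligned}\tag{1}
$$

with positive parameters. In Ref. [4], $a_1=a$, $\tau_1=\tau$ and $g=f$, and $b,\kappa$ are called $b_2,b_3$.

The drive belongs to a set $\mathcal A$ of solutions defined for all $t\in\mathbb R$. We take $\mathcal A$ to be invariant under time shifts and compact for locally uniform convergence. An attractor and a horseshoe are examples. We assume that $f$ is Lipschitz on an interval containing the range of the drive, and that $g$ is bounded and Lipschitz.

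Let $u$ be the bounded solution of $\dot u=-au+f(x_1(t-\tau_1))$. If $a=a_1$, then $u=x_1/b_1$. The variable $y=x_2-\kappa u$ satisfies

$$
\dot y=-ay+b\,g\big(\kappa u(t-\tau)+y(t-\tau)\big),\qquad
\limsup_{t\to\infty}|y|\le \frac{b\|g\|_\infty}{a}.\tag{2}
$$

A *phase* is a continuous map $\Phi$ into the circle, defined near the set of segments $u_t=u(t+\cdot)|_{[-r,0]}$ for some fixed $r$. Let $\phi_1(t)$ and $\phi_2(t)$ be continuous lifts of $\Phi(u_t)$ and $\Phi((x_2)_t/\kappa)$. We say that *CPS* holds if $\phi_2$ is defined and $\phi_1-\phi_2$ is bounded for large $t$.

The rotation angle in the transformed plane of Ref. [4] is such a phase whenever the transformed attractor avoids its centre. That transformation is homogeneous of degree one, so division by $\kappa$ only rescales the picture.

We say that *GS* holds if any two responses to the same drive converge to each other. This is the auxiliary system criterion [2] with no restriction on the initial states. A response has *conditional exponent at least $\lambda$* if its variational equation has a solution $v$, defined for large $t$, with $\limsup t^{-1}\log|v(t)|\ge\lambda$.

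## III. CPS and GS in coupled systems with bounded feedback

### A. CPS and GS from strong coupling

**Theorem 1.**

(i) *For each phase there is $\rho>0$, independent of $b$ and $g$, such that CPS holds for every drive and response when $\kappa>b\|g\|_\infty/(a\rho)$.*

(ii) *Suppose $f'\ne0$ almost everywhere on the range of the drive. If $\mathcal A$ contains no equilibrium, there is $\kappa_0$ such that GS holds at an exponential rate for all $\kappa\ge\kappa_0$ and all drives in $\mathcal A$. For arbitrary $\mathcal A$, the same holds for almost every drive with respect to any ergodic probability measure $\mu$ not concentrated on an equilibrium, with $\kappa_0$ depending on $\mu$.*

*Proof.* (i) By compactness, there is $\rho$ such that moving any segment $u_t$ by less than $\rho$ changes $\Phi$ by less than $\pi/2$. By (2), $(x_2)_t/\kappa$ is eventually this close to $u_t$. Hence $\phi_1-\phi_2$ stays within $\pi/2$ of one multiple of $2\pi$.

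(ii) We first show that $\dot u\ne0$ almost everywhere if the drive is not constant. The derivative of a Lipschitz function vanishes almost everywhere on the preimage of a null set. So for almost every $t$ with $\dot u(t)=0$ we have $\ddot u(t)=0$, and then $\dot x_1(t-\tau_1)=0$. In the same way, $\dot x_1(t)=0$ implies $\dot x_1(t-\tau_1)=0$ for almost every $t$.

If $\dot u$ vanished on a set of positive measure, there would therefore be $t_0$ with $\dot x_1(t_0-k\tau_1)=0$ for all $k\ge1$. The functions $X_k(s)=x_1(t_0+s-k\tau_1)$ solve

$$\dot X_k=-a_1X_k+b_1f(X_{k+1}).$$

This is a Lipschitz equation in $\ell^\infty$, and the solution is at rest at $s=0$. By uniqueness $x_1$ would be constant.

It follows that

$$
\omega_\eta(t)=\int_{t-\tau}^{t}\frac{\eta^2}{\dot u^2+\eta^2}\,dr\ \downarrow\ 0\qquad(\eta\downarrow0).
$$

Let $v$ be the difference of two responses, and let $y_\lambda$, $0\le\lambda\le1$, be the convex combinations of their $y$ variables. After a transient, $|\dot y_\lambda|\le C$, with $C$ independent of $\kappa$. For smooth $g$,

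$$
v(t+\tau)=e^{-a\tau}v(t)+b\int_0^1\!d\lambda\int_{t-\tau}^{t}e^{-a(t-r)}g'(\kappa u+y_\lambda)\,v\,dr .
$$

In the integral write

$$
g'=g'\,\frac{\eta^2}{\dot u^2+\eta^2}
+\frac1\kappa\Big[\frac{d}{dr}g(\kappa u+y_\lambda)-g'\dot y_\lambda\Big]\frac{\dot u}{\dot u^2+\eta^2},
$$

and integrate the total derivative by parts. Since $|\dot v(r)|\le C\sup_{[r-\tau,r]}|v|$, we obtain

$$
|v(t+\tau)|\le\Big(e^{-a\tau}+C\omega_\eta(t)+\frac{C_\eta}{\kappa}\Big)\sup_{[t-2\tau,t]}|v|.\tag{3}
$$

The constants involve only the supremum and Lipschitz constant of $g$. So (3) holds for Lipschitz $g$ as well, by mollifying $g$ in the integral.

Divide time into blocks of length $3\tau$, and let $V_n$ be the supremum of $|v|$ on block $n$. Fix $q\in(e^{-a\tau},1)$. Call a block good if $C\omega_\eta(t)\le(q-e^{-a\tau})/2$ whenever $t+\tau$ lies in it. For large $\kappa$, a good block has $V_n\le q\max(V_{n-1},V_n)$, hence $V_n\le qV_{n-1}$. Every block has $V_n\le e^{3\tau b\operatorname{Lip}g}V_{n-1}$ by Gronwall's inequality.

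If $\mathcal A$ has no equilibrium, Dini's theorem makes all blocks good for small $\eta$. In the ergodic case, the time average of $\eta^2/(\dot u^2+\eta^2)$ equals its $\mu$-mean, which tends to zero with $\eta$. The upper density of bad blocks can thus be made as small as we wish. In both cases $V_n$ decays exponentially. ∎

Taking $f=g=\sin$ shows that the Ikeda systems of Ref. [5] do reach exact GS at sufficiently strong coupling, for typical drives in the sense of (ii).

### B. Piecewise-linear system

In Ref. [4], $a=1$, $b_1=1.2$, and $f$ is odd. It equals $x$ on $[0,0.8]$, $2-1.5x$ on $[0.8,4/3]$, and zero beyond $4/3$.

Since $f([0.672,0.96])=[0.56,0.8]$, a drive that starts in $[0.672,0.96]$ stays there. A response with nonnegative initial function then has $\liminf x_2\ge0.56\,\kappa$. If $\kappa>50/21\approx2.38$, this exceeds $4/3$, so the feedback of the response eventually vanishes. Thus

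$$x_2-(\kappa/b_1)x_1=O(e^{-t})$$

for every $b$ and $\tau$. The numerical onset of GS in Ref. [4] is $\kappa\approx2.2$.

### C. Mackey–Glass system

Here $f(x)=x/(1+x^{10})$, $a=0.1$, $b_1=0.2$, $b=0.205$ and $\tau=20$. We show that GS holds for $\kappa\ge1.2$, for positive drives and nonnegative responses. Ref. [4] displays GS at $\kappa=0.9$.

After rescaling time, the drive is $\dot x=-x+2f(x(t-2))$. At a maximum $x_{\max}>1$ over $\mathcal A$ we have $2f(x(t-2))>1$, so $x(t-2)<1$. The solution therefore equalled $1$ within the last two time units. Since $2f<1.445$,

$$x_{\max}\le e^{-2}+1.445(1-e^{-2})<1.385.$$

At a minimum $x_{\min}<1$ we have $x(t-2)>1$, because $2f(x)>x$ on $(0,1)$. Hence $x_{\min}\ge2f(1.385)>0.102$, and $2f>0.102$ on the whole range of the drive. Again the solution equalled $1$ within two time units, so

$$x_{\min}\ge e^{-2}+0.102(1-e^{-2})>0.2235.$$

As $\liminf y\ge0$ and $\kappa/b_1\ge6$, eventually $x_2>1.34$. There $x_2^{10}>18$, and $2.05|f'|\le2.05\cdot161/361<1$. The delayed term in the equation for the difference of two responses is then weaker than the damping, and the difference decays exponentially.

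## IV. Transition from CPS to GS in the driven Ikeda system

### A. The two thresholds

Now let $g=\sin$, and let $f$ be real analytic near the range of the drive. Then $x_1$, and hence $u$, is analytic [12]. We assume that on $\mathcal A$

$$
\dot u(t)=0\quad\Longrightarrow\quad \ddot u(t)\ne0\ \text{ and }\ \dot u(t-\tau)\neq0.\tag{N}
$$

If $a=a_1$ and $\tau=\tau_1$, the second inequality follows from the first. Then (N) just says that the extrema of the drive are nondegenerate. A chaotic example is given in Sec. IV F.

Let $t_j$ be the successive extrema of $u$. By compactness there are $d,D,c>0$ with

$$
d\le t_{j+1}-t_j\le D,\qquad |t_j-t_i-\tau|\ge d,\qquad |\dot u(t)|\ge c\min_j|t-t_j| .
$$

The upper bound holds because arbitrarily long monotone stretches would give a constant limit, contrary to (N). Taking $i=j$ shows that $d\le\tau$.

There is always a nontrivial phase under (N). The curve $\ddot u+\mathrm i\dot u$ avoids zero and turns by $\pi$ between successive extrema. For small $h$ we may therefore take

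$$
\Phi=\arg\Big[\frac{u(t)-2u(t-h)+u(t-2h)}{h^2}+\mathrm i\,\frac{u(t)-u(t-h)}h\Big].
$$

This is a finite-difference form of the curvature phase of Ref. [13].

To discuss robustness we allow errors in the signal. Cut the time axis at all points $t_j\pm d/2$ and $t_j-\tau$. Divide any piece longer than $d$ into the fewest equal parts of length at most $d$. We call the resulting intervals *cells*. Each $t_j$ is the centre of a cell, and a bounded interval meets a bounded number of cells.

An *offset* is a function $\xi$ with values in $[-\pi,\pi]$ that is constant on each cell. We study

$$
\dot y=-ay+b\sin\Theta(t-\tau),\qquad \Theta=\kappa u+y+\xi .\tag{4}
$$

An offset amounts to an error of at most $\pi/\kappa$ in $u$. System (1) is the case $\xi=0$.

Put

$$
K=\frac b{\sqrt\kappa},\qquad c_j=\sqrt{\frac{2\pi}{|\ddot u(t_j)|}},\qquad \zeta_j=Kc_je^{a\tau},
$$

and define

$$
\Xi(T)=\sum_{E}\prod_{t_j\in E}\zeta_j,\qquad
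\Lambda(K)=\lim_{T\to\infty}\frac1T\log\sup_{\mathcal A}\Xi(T).\tag{5}
$$

Here $E$ runs over the sets of extrema in $[0,T]$ whose mutual distances exceed $\tau$, including the empty set. The limit exists by submultiplicativity. The function $\Lambda$ is convex and nondecreasing in $\log K$, with $\Lambda(0^+)=0$ and $\Lambda(\infty)=\infty$. So there is a unique $K_c$ with

$$\Lambda(K_c)=a.$$

For example, suppose the extrema have equal spacing $\Delta$ and equal weights $c_j=c_*$, with $(n-1)\Delta<\tau<n\Delta$. Then $\Xi$ obeys the recursion $\Xi_j=\Xi_{j-1}+\zeta\,\Xi_{j-n}$, which gives

$$K_c=c_*^{-1}(e^{a\Delta}-1)e^{-a(\tau-(n-1)\Delta)}.$$

**Theorem 2.** *Assume (N). CPS holds for all drives, offsets and responses when $\kappa>b/(a\rho)$. Moreover, there are constants $\varepsilon,K_1>0$ such that, for any fixed $\bar K$, the following hold for $K\le\bar K$ and all sufficiently large $\kappa$.*

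(i) *If $\bar K<K_c$, then for every drive and offset GS holds at an exponential rate, and all conditional exponents are negative.*

(ii) *If $K>K_c$ is fixed, some drive and offset admit a response with positive conditional exponent.*

(iii) *If $K\ge K_1$, GS fails for every drive and every offset, including $\xi=0$. There is a Cantor set of initial functions whose responses have conditional exponent at least $\log(\varepsilon K)/(\tau+D)>0$. Those that converge to any one response form a meagre subset.*

(iv) *Let the values of $\xi$ on the cells be independent, with densities at most $B$. There is $K_2(B)>1$ such that, if $K\ge K_2(B)$, then for every drive and every initial function the conditional exponent is almost surely at least $\log K/[3(\tau+D)]$.*

Let $\kappa_{\rm PS}$ and $\kappa_{\rm GS}$ be the least couplings beyond which CPS and GS hold for all drives in $\mathcal A$ in system (1). The theorem gives, as $b\to\infty$,

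$$
\kappa_{\rm PS}\le\frac b{a\rho},\qquad
\frac{b^2}{K_1^2}\le\kappa_{\rm GS}\le(1+o(1))\frac{b^2}{K_c^2}.\tag{6}
$$

The threshold for stable GS under all offsets is exactly $(1+o(1))\,b^2/K_c^2$. For large $b$, CPS holds without GS throughout $b^2/\bar K^2\le\kappa\le b^2/K_1^2$. The ratio of the endpoints of this interval can be as large as we please.

The statement on CPS follows as in Theorem 1(i). We now prove the rest. Constants $C,c$ depend only on $\mathcal A,a,\tau$, while $\bar C$ may also depend on $\bar K$. The symbol $o(1)$ refers to $\kappa\to\infty$, uniformly in $K\le\bar K$, the drive, the offset and the response.

### B. Kicks from the extrema of the drive

**Lemma 1.** *Let $A$ be Lipschitz on a cell $J$, with*

$$
\dot A=\sqrt\kappa\sum_\pm e^{\pm\mathrm i\kappa u(t-\tau)}P_\pm+P_0 .
$$

*Suppose $|A|,|P_\pm|\le S$ and $|P_0|\le S\log\kappa$. Suppose also that the variation of $P_\pm$ on any subinterval of length $\ell$ is at most $S(1+\sqrt\kappa\,\ell)$. Then, for each interval $J'\subset J$,*

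$$
\sqrt\kappa\int_{J'}e^{\mathrm i\kappa u}A\,dt=\gamma A(t_j)+o(1)S .
$$

*The first term is present only if $J$ contains an extremum $t_j$. We have $|\gamma|\le C$, and for $J'=J$,*

$$\gamma=c_j\exp\mathrm i\big[\kappa u(t_j)+\tfrac\pi4\operatorname{sgn}\ddot u(t_j)\big].$$

The proof is in Appendix A. It is also shown there that after a transient

$$|\dot y|\le\bar C\sqrt\kappa,\qquad |y|\le\bar C\log\kappa.\tag{7}$$

The transient is uniform on bounded sets of initial functions. It is absent if $y$ and $\dot y$ are initially $O(1)$.

The variational equation of (4) is $\dot v=-av+b\,(v\cos\Theta)(t-\tau)$. On a cell $J=[r,r']$ it gives

$$
v(r'+\tau)=e^{-a(r'-r)}v(r+\tau)+b\operatorname{Re}\int_Je^{\mathrm i\kappa u}A\,dt,
\qquad A=e^{-a(r'-t)}e^{\mathrm i(y+\xi)}v .\tag{8}
$$

Differentiating $A$ gives the form required in Lemma 1, with $P_0=-\mathrm iayA$ and

$$
P_\pm=\tfrac K2\,e^{-a(r'-t)}e^{\mathrm i(y+\xi)(t)}e^{\pm\mathrm i(y+\xi)(t-\tau)}\big[v(t-\tau)\pm v(t)\big].
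$$

By (7), the lemma applies with $S=\bar C\sup_{[r-2\tau,r']}|v|$.

We use the notation

$$
v_j=v(t_j),\qquad \theta_j=\Theta(t_j)+\tfrac\pi4\operatorname{sgn}\ddot u(t_j),\qquad
\alpha_{ji}=c_ie^{-a(t_j-t_i-\tau)} .
$$

Let $p(j)$ be the last index $i$ with $t_i+\tau<t_j$, and let $\sigma(i)$ be the first index $j$ with this property. With $N=\lfloor\tau/d\rfloor+1$,

$$j-N\le p(j)<j,\qquad i<\sigma(i)\le i+N,\qquad t_{\sigma(i)}\le t_i+\tau+D.$$

Summing (8) over the cells between $t_{j-1}-\tau$ and $t_j-\tau$ yields

$$
v_j=e^{-a(t_j-t_{j-1})}v_{j-1}+K\!\!\sum_{p(j-1)<i\le p(j)}\!\!\alpha_{ji}v_i\cos\theta_i+o(1)V_j,\tag{9}
$$

$$
U_j:=\sup_{[t_{j-1},t_j]}|v|\le|v_{j-1}|+CK\!\!\sum_{p(j-1)<i\le p(j)}\!\!|v_i|+o(1)V_j,\tag{10}
$$

where $V_j$ is the supremum of $|v|$ on $[t_{j-1}-3\tau,t_j-\tau]$.

For lower bounds we shift time so that $t_1=0$ and use the *test solution*, which has $v=e^{-at}$ on $[-d/2,\tau-d/2]$. For this solution, sums involve only $i\ge1$ and suprema only $t\ge-d/2$. When $t_j<\tau$ we put $p(j)=0$, and then $v_j=e^{-at_j}$.

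For any fixed $\Gamma>0$, multiply (10) by $e^{\Gamma j}$ and take running maxima. The error term can be absorbed for large $\kappa$, since $V_j$ involves only boundedly many $U_l$ with $l\le j$. The test solution therefore satisfies

$$
U_j,\ V_j\le\bar C_\Gamma\max_{1\le l<j}e^{-\Gamma(j-l)}|v_l|\qquad(j\ge2).\tag{11}
$$

### C. GS from the growth rate $\Lambda$

With $t_1=0$, put $\Xi_j=\Xi(t_j-\tau)$, where $\Xi=1$ at negative times. Sorting the sets in (5) by their last element gives

$$
\Xi_j=1+\sum_{1\le i\le p(j)}\zeta_i\,\Xi_i.\tag{12}
$$

*Proof of Theorem 2(i).* There is $\nu>0$ such that $\Xi(t)\le\bar Ce^{(a-\nu)t}$ for all drives and all $K\le\bar K$. Take any extremum after the transient as $t_1=0$. Let $H=3\tau+D$ and $V(t)=\sup_{[t-H,t]}|v|$.

Fix $T_0$, and let $T\in[T_0,T_0+D]$ be an extremum. Put $V^*=\sup_{[-H,T]}|v|$ and $Z_j=e^{at_j}|v_j|$. For $0\le t_j\le T$, (9) gives

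$$
Z_j\le\bar CV(0)+o(1)V^*+\sum_{1\le i\le p(j)}\zeta_iZ_i .
$$

By (12), $Z_j\le(\bar CV(0)+o(1)V^*)\,\Xi_j$. Together with (10), this gives

$$
|v(t)|\le\bar Ce^{-\nu t}V(0)+o(1)V^*\qquad(0\le t\le T),
$$

with $\bar C$ independent of $T_0$. Choosing first $T_0$ and then $\kappa$ large, we get $V^*\le\bar CV(0)$ and $V(T)\le V(0)/2$. So $v$ decays exponentially, uniformly in the response. Integrating along the segment that joins two initial functions proves GS. ∎

*Proof of Theorem 2(ii).* Fix $\beta$ with $a<\beta<\Lambda(K)$. Some drive has $\Xi(t)\ge e^{\beta t}$ for all $t>0$. Indeed, $\Xi(t)$ is upper semicontinuous in the drive, so otherwise compactness and submultiplicativity would give $\Lambda\le\beta$. Shifting the first nonnegative extremum to $t_1=0$ preserves this bound.

Start with $y=0$ on $[-d/2,\tau-d/2]$. The value $y(t_j)$ depends only on the offset in earlier cells. We can therefore choose the offset successively so that $\cos\theta_j=1$ for all $j\ge1$.

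For the test solution put $Z_j=e^{at_j}v_j$. Suppose that $Z_l\ge Z_{l-1}/2>0$ for $2\le l<j$. Then (11), with $e^\Gamma=2e^{aD}$, gives $e^{at_j}V_j\le\bar CZ_{j-1}$. By (9),

$$
Z_j\ge(1-o(1))\Big(Z_{j-1}+\sum_{p(j-1)<i\le p(j)}\zeta_iZ_i\Big).
$$

This continues the induction. Comparison with (12) gives $Z_j\ge(1-o(1))^j\,\Xi_j$. The exponent is therefore at least $\beta-a-o(1)>0$. ∎

### D. Absence of GS from a Cantor set of responses

The difficulty in part (iii) is that several kicks can arrive between two extrema and cancel. We prevent this by keeping their sensitivities to the initial state separated.

We use the Turán–Nazarov inequality [14]. If $q$ is a linear combination of at most $n$ exponentials $e^{\mathrm i\lambda s}$ with real $\lambda$, and $E$ is a subset of positive measure of an interval $I$, then

$$
\sup_I|q|\le(C_0|I|/|E|)^{n-1}\sup_E|q|,\tag{13}
$$

where $C_0$ is an absolute constant.

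*Proof of Theorem 2(iii).* We choose constants in the order $\varepsilon$, $L$, $R$, $K_1$, with $\varepsilon$ small and the others large. Finally we take $\kappa$ large.

**Step 1: a family of responses.** Let $y=se^{-at}$ on $[-d/2,\tau-d/2]$, with $|s|\le L/2$. Then $v=\partial_sy$ is the test solution, and $\partial_s\theta_j=v_j$. Put $w=\partial_sv$ and $w_j=w(t_j)$, and let

$$M_j=\max_{1\le i\le j}|v_i|,\qquad W_j=\max_{1\le i\le j}|w_i|,\qquad M_0=0.$$

Note that $M_j\ge v_1=1$ for $j\ge1$.

We have $\dot w=-aw+b\,(w\cos\Theta-v^2\sin\Theta)(t-\tau)$. Lemma 1 applies to the amplitudes containing $w$ and $v^2$ just as it does in (8), with $|w|+v^2$ in place of $|v|$ in $S$. Sum the contributions of all cells with their exponentially decaying weights, and absorb the errors. For $K\ge1$ and $p(j)\ge1$ we obtain

$$
\sup_{t\le t_j}|v|\le C_1KM_{p(j)},\qquad
W_j\le C_1K\big(W_{p(j)}+M_{p(j)}^2\big),\tag{14}
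$$

$$
v_j=e^{-at_j}+K\sum_{1\le i\le p(j)}\alpha_{ji}v_i\cos\theta_i+o(1)M_{p(j)},\tag{15}
$$

with $C_1\ge1$ independent of $K$. For $p(j)=0$ we have $w_j=0$.

For $p(j)\ge1$, consider the condition

$$
|v_j+\varsigma v_l|\ge\varepsilon KM_{p(j)}
\quad\text{for all }\varsigma\in\{0,\pm1\},\ \ \max(1,j-N)\le l<j.\tag{G$_j$}
$$

Suppose it holds on an interval of parameters for all $j\le n$ with $p(j)\ge1$. Put $C_2=2C_1/\varepsilon^2$ and let $K\ge C_2$. Induction in (14), using $M_j\ge\varepsilon KM_{p(j)}$, gives

$$
W_j\le\frac{C_2}KM_j^2,\qquad\text{and hence}\qquad
\Big|\partial_s\frac1{M_j}\Big|\le\frac{C_2}K\qquad(1\le j\le n).\tag{16}
$$

**Step 2: the inductive statement.** Call an interval $I$ with centre $s_0$ an *$m$-interval* if:

- (G$_j$) holds on $I$ whenever $1\le p(j)\le m$;
- $|I|=L/M_{m+1}(s_0)$;
- $M_m(s_0)\le(4/R)M_{m+1}(s_0)$.

The interval $[-L/2,L/2]$ is a $0$-interval. We show that every $m$-interval contains two $m'$-intervals, for some $m'>m$, at distance at least $|I|/8$ from each other. A superscript $0$ will denote the value at $s_0$.

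Let $n=\sigma(m+1)-1$, so that (16) holds on $I$ for $j\le n$. Let $m'$ be the first index in $[m+1,n)$ with $M^0_{m'+1}\ge RM^0_{m'}$. If there is none, put $m'=n$. The *block* $m<i\le m'$ has at most $N$ indices, and $M^0_{m'}|I|\le LR^N$.

By (16), for $1\le i\le m'$ and $s\in I$,

$$
\tfrac12\le \frac{M_i}{M_i^0}\le2,\qquad
|v_i-v_i^0|\le\delta M_i^0,\qquad
|\theta_i-\theta_i^0-v_i^0(s-s_0)|\le\delta,\tag{17}
$$

where $\delta=O(C_2L^2R^{2N}/K)$ is as small as we like.

Any two indices $l<i$ in the block satisfy

$$
\big||v_i^0|-|v_l^0|\big|\ge\varepsilon'\max(|v_i^0|,|v_l^0|),\qquad
\varepsilon'=\min(\varepsilon/C_1,\,1-e^{-ad}).\tag{18}
$$

This follows from (G$_i$) and (14) if $p(i)\ge1$, and from $v_i=e^{-at_i}$ otherwise.

**Step 3: avoiding cancellation.** The new conditions to be met are the (G$_j$) with $m<p(j)\le m'$. There are at most $2N$ such $j$, and so at most $6N^2$ triples $(j,l,\varsigma)$. Fix one triple, and put $M=M^0_{p(j)}$.

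Set $\alpha_{li}=0$ for $i>p(l)$. For $m<i\le p(j)$, the coefficients $\beta_i=\alpha_{ji}+\varsigma\alpha_{li}$ satisfy

$$c_0\le|\beta_i|\le C,$$

with $c_0>0$ depending only on $\mathcal A,a,\tau$. This is because $j-i\le2N$, and $\alpha_{li}$ is either zero or at least $e^{ad}\alpha_{ji}$.

In (15), the terms with $i\le m$ contribute at most $CKM/R$. Using (17) for the others, we find that on $I$

$$
|v_j+\varsigma v_l-q(s)|\le\varepsilon KM,\qquad
q(s)=K\!\!\sum_{m<i\le p(j)}\!\!\beta_iv_i^0\cos\big(\theta_i^0+v_i^0(s-s_0)\big).\tag{19}
$$

Since $M>M_m^0$, one of the frequencies $v_i^0$ in $q$ has modulus $M$. By (18), it differs by at least $\varepsilon'M$ from all other frequencies of $q$, including its own negative. Average $q$ over $I$ against the corresponding exponential. As $M|I|\ge L$,

$$\sup_I|q|\ge KM\big(c_0/2-C/(\varepsilon'L)\big)\ge c_0KM/4.$$

By (13), the set where $|q|\le4\varepsilon KM$ has measure at most

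$$C_0(16\varepsilon/c_0)^{1/(2N-1)}|I|.$$

We fix $\varepsilon$ so that this is less than $|I|/(60N^2)$. This choice does not depend on $L$, $R$ or $K$.

The union of these sets over all triples has measure less than $|I|/10$. So the middle half of $I$ contains two points outside the union, at distance at least $|I|/4$. Let $s'$ be either of them.

Since $|q'|\le CKMM^0_{m'}$, we have $|q|\ge3\varepsilon KM$ within distance $\varepsilon/(CM^0_{m'})$ of $s'$. By (17) and (19), all the new conditions (G$_j$) hold there.

**Step 4: closing the induction.** We claim that

$$M_{m'+1}(s')\ge\tfrac R2M^0_{m'}.$$

If $m'<n$, this follows from the choice of $m'$ and the second bound in (16). If $m'=n$, then $m'+1=\sigma(m+1)$ is one of the new indices. Its condition gives

$$M_{m'+1}(s')\ge\varepsilon KM_{m+1}(s')\ge\tfrac12\varepsilon KR^{-N}M^0_{m'},$$

which proves the claim once $\varepsilon K\ge R^{N+1}$.

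The interval with centre $s'$ and length $L/M_{m'+1}(s')$ therefore has radius at most $L/(RM^0_{m'})\le|I|/R$. For large $R$ it lies in the neighbourhood found in Step 3. By (17) and the claim, it is an $m'$-interval. The two intervals so obtained are at least $|I|/8$ apart.

**Step 5: conclusion.** The nested intervals define a Cantor set on which every (G$_j$) holds. There $|v_{\sigma(i)}|\ge\varepsilon K|v_i|$ and $t_{\sigma(i)}\le t_i+\tau+D$, which gives the bound on the exponent.

Take parameters in the two different subintervals of an $m$-interval. By (17), their values of $y(t_{m+1})$ differ by at least $L/8-2\delta\ge1$. Every relatively open part of the Cantor set contains such pairs with arbitrarily large $m$.

Now fix a response $y^*$. For each integer $k$, the parameters with $\sup_{t\ge k}|y-y^*|\le1/4$ form a closed, nowhere dense subset of the Cantor set. The parameters whose responses converge to $y^*$ thus form a meagre subset. By Baire's theorem, GS fails. ∎

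### E. Absence of GS from weak noise

*Proof of Theorem 2(iv).* Take any response, and start the test solution after the transient. Write (8) as

$$
v(r'+\tau)=e^{-a(r'-r)}v(r+\tau)+\operatorname{Re}(e^{\mathrm i\xi_J}Z_J).
$$

Since $|J|\le\tau$, both $v(r+\tau)$ and $Z_J$ are determined by the offset on earlier cells.

For real $\alpha$ and complex $Z$, not both zero, the set of $\xi\in[-\pi,\pi]$ with

$$|\alpha+\operatorname{Re}(e^{\mathrm i\xi}Z)|\le\delta\max(|\alpha|,|Z|)$$

has measure at most $C\sqrt\delta$. Hence

$$
|v(r'+\tau)|\ge e^{-X_J}\max(|v(r+\tau)|,|Z_J|),
$$

where $X_J\ge0$ and $\Pr(X_J>x\mid\text{earlier cells})\le CBe^{-x/2}$.

Sum the $X_J$ over the boundedly many cells between $t_{j-1}-\tau$ and $t_j-\tau$. These sums have uniformly exponential conditional tails. By the quantile coupling, they are bounded by independent, identically distributed variables $Y_j$. Their mean $\bar Y$ is finite and does not depend on $K$ or $\kappa$. We extend this sequence to all $j\in\mathbb Z$. Then

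$$
|v_j|\ge e^{-Y_j}|v_{j-1}|,\qquad |v_{\sigma(i)}|\ge e^{-Y_{\sigma(i)}}|Z_{J_i}|,\tag{20}
$$

where $J_i$ is the cell of $t_i$.

Fix $\Gamma>\bar Y$, and put

$$Q_i=\sup_{k\ge0}\exp(Y_{i-k+1}+\dots+Y_i-\Gamma k).$$

This sequence is stationary, ergodic and almost surely finite. Lemma 1, (11) and the first inequality in (20) give

$$
|Z_{J_i}|\ge\big(cK-o(1)Q_i\big)|v_i|.
$$

Choose $Q$ with $\Pr(Q_i>Q)<1/(2N)$. For large $\kappa$, we have $|Z_{J_i}|\ge cK|v_i|/2$ whenever $Q_i\le Q$.

Follow the chain $i_0=1$, $i_{n+1}=\sigma(i_n)$, for which $i_n\le1+nN$ and $t_{i_n}\le n(\tau+D)$. By the ergodic theorem, eventually at least half of the first $n$ steps start at an index with $Q_i\le Q$. Use the second inequality in (20) on these steps, and the first on all others. For $cK\ge2$, almost surely

$$
\liminf_{n\to\infty}\frac1n\log|v_{i_n}|\ge\frac12\log\frac{cK}2-N\bar Y .
$$

For $K\ge K_2(B)$ this is at least $\frac13\log K$. ∎

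### F. A chaotic Mackey–Glass drive

Hénot, Lessard and Mireles James [15, Theorem 1.2] proved the following with computer assistance. For $f(x)=x/(1+x^{9.65})$, $a_1=1$, $\tau_1=1.827334865141$ and some $b_1$ within $2.27\times10^{-12}$ of $2$, the drive has a hyperbolic periodic orbit with a transverse homoclinic orbit.

Let $\mathcal A_0$ be the compact set formed by these two orbits. By the homoclinic theorem for semiflows [16], every neighbourhood of $\mathcal A_0$ contains a compact invariant set with symbolic dynamics on two symbols.

**Proposition 1.** *For all but countably many $a>0$, and for each such $a$ all but countably many $\tau>0$, condition (N) holds on one of these chaotic sets.*

*Proof.* For either orbit of $\mathcal A_0$, the function $F(t)=f(x_1(t-\tau_1))$ is analytic and nonconstant. So $\dot F$ has countably many zeros. Since $\ddot u=-a\dot u+\dot F$, a degenerate critical point of $u$ must be one of them.

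At such a zero $t$,

$$\dot u(t)=\int_0^\infty e^{-ar}\dot F(t-r)\,dr$$

is analytic in $a>0$. It is not identically zero, by uniqueness of the Laplace transform. Thus all critical points are nondegenerate, except for countably many $a$.

For each remaining $a$, exclude the countably many $\tau$ that are differences of critical times. Then (N) holds on $\mathcal A_0$. It says that the continuous function $(\dot u(0),\,\ddot u(0)\dot u(-\tau))$ of the drive does not vanish. It therefore holds on a neighbourhood of $\mathcal A_0$ as well. ∎

Theorem 2 thus applies, with no unverified hypothesis, to an Ikeda system driven by Mackey–Glass chaos.

## V. Summary and conclusion

We have proved that strong coupling produces CPS and global GS for every bounded Lipschitz feedback, and have given explicit couplings for the two models of Ref. [4]. For an Ikeda response, the two states are separated by the scaling laws (6). The governing parameter is $b/\sqrt\kappa$, the size of the kick produced by an extremum of the drive. Its critical value for robust GS is the root of $\Lambda(K)=a$.

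These results have the following limits.

- We do not locate the onset of CPS from the asynchronous state.
- As in Ref. [4], CPS occurs at strong coupling, where the amplitudes are already related. The part of the response that remains chaotic independently of the drive is $y$, which is small compared with $\kappa u$.
- Theorem 2, unlike Theorem 1, needs (N). The chaotic set on which we verify it is not claimed to be an attractor.
- Without noise, positive conditional exponents are proved on a Cantor set of initial states, and not for almost every initial state.
- Whether $K_c$ remains the exact constant when $\xi=0$ is open.

## Appendix A: Stationary phase with an oscillating amplitude

Let $J$ be a cell with centre $t_j$, let $J'\subset J$ be an interval, and let $G$ be Lipschitz. Estimate directly on $|t-t_j|\le\kappa^{-1/2}$, and integrate by parts elsewhere using $|\dot u|\ge c|t-t_j|$. This gives

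$$
\Big|\int_{J'}e^{\mathrm i\kappa u}dt\Big|\le\frac C{\sqrt\kappa},\qquad
\Big|\int_{J'}e^{\mathrm i\kappa u}\big(G-G(t_j)\big)dt\Big|\le C\|\dot G\|_\infty\frac{\log\kappa}\kappa.\tag{A1}
$$

On a cell without an extremum, one integration by parts bounds $\int_{J'} e^{\mathrm i\kappa u}G\,dt$ by $C(\|G\|_\infty+\|\dot G\|_\infty)/\kappa$.

*Proof of (7).* Equation (4) gives $|y|\le2b/a$ after a transient, and hence $|\dot y|\le3b$. Apply the bounds above to $G=e^{-a(r'-t)}e^{\mathrm i(y+\xi)}$. Each cell then contributes at most $\bar C\log\kappa$ to the variation of constants formula for $y$. These contributions decay exponentially in time, which proves the second bound. ∎

*Proof of Lemma 1.* Put $\psi_\pm(t)=u(t)\pm u(t-\tau)$. The functions $\dot\psi_\pm$ are analytic, and by (N) they do not vanish at the $t_j$. So their zeros are isolated. By Dini's theorem,

$$
\chi(\eta)=\sup\int_J\frac{\eta^2}{\dot\psi_\pm^2+\eta^2}\,dt\to0\qquad(\eta\to0),
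$$

where the supremum is over all drives and cells. Splitting the integrand as in the proof of (3) gives, for $P$ of bounded variation,

$$
\Big|\int_{J'}e^{\mathrm i\kappa\psi_\pm}P\,dt\Big|\le\chi(\eta)\|P\|_\infty+\frac{C_\eta}\kappa\big(\|P\|_\infty+\operatorname{Var}P\big).\tag{A2}
$$

Fix $0<\delta<d/2$. Consider first a part of $J'$ at distance at least $\delta$ from the extrema. Integrating by parts and inserting the formula for $\dot A$ gives

$$
\sqrt\kappa\int e^{\mathrm i\kappa u}A\,dt
=\mathrm i\sum_\pm\int e^{\mathrm i\kappa\psi_\pm}\frac{P_\pm}{\dot u}\,dt
+O_\delta\Big(\frac{S\log\kappa}{\sqrt\kappa}\Big).
$$

By (A2), this is at most $C_\delta S\big(\chi(\eta)+C_\eta\kappa^{-1/2}+\kappa^{-1/2}\log\kappa\big)$. It is therefore $o(1)S$ for fixed $\delta$.

It remains to treat $J_\delta=[t_j-\delta,t_j+\delta]$. There $|\dot u(t-\tau)|\ge cd/2$. Integrating the formula for $\dot A$ by parts gives

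$$
|A(t)-A(t')|\le CS\big(\kappa^{-1/2}+|t-t'|\log\kappa\big)\qquad(t,t'\in J_\delta).
$$

Let $G$ be the piecewise linear interpolant of $A$ on a mesh of size comparable to $\kappa^{-1/2}/\log\kappa$, with $t_j$ as a node. Then

$$|A-G|\le CS\kappa^{-1/2},\qquad |\dot G|\le CS\log\kappa.$$

Replacing $A$ by $G$ changes $\sqrt\kappa\int_{J'\cap J_\delta}e^{\mathrm i\kappa u}A\,dt$ by at most $CS\delta$. By (A1), replacing $G$ by $G(t_j)=A(t_j)$ changes it by at most $CS\kappa^{-1/2}\log^2\kappa$.

What remains is $A(t_j)$ times $\sqrt\kappa\int_{J'\cap J_\delta}e^{\mathrm i\kappa u}dt$. This factor is bounded, by (A1). For $J'=J$ it equals the stated $\gamma$ up to $O_\delta(\kappa^{-1/2})$, by the classical stationary phase formula [17]. Letting $\delta$ tend to zero sufficiently slowly as $\kappa\to\infty$ completes the proof. ∎
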